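\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\dclass}{\mathsf{C}}
\newcommand{\core}{\mathsf{D}}
\newcommand{\Lang}{\mathsf{L}}
\newcommand{\gr}{\mathcal{G}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\comb}{\mathcal{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Final}{\mathtt{Final}}
\newcommand{\Clean}{\mathtt{Clean}}
\newcommand{\Inv}{\mathtt{Inv}}
\newcommand{\Acc}{\mathtt{Acc}}

\title{Width-Based Automated Theorem Proving\\ from a Single Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

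\begin{abstract}
In parameterized complexity, dynamic programming over a decomposition is the usual way to decide whether one graph of small width has a property. De Oliveira Oliveira and Urmian showed that such dynamic programs can also decide whether \emph{all} graphs of width at most $k$ satisfy a combination of properties. If their tables hold at most $\mu$ witnesses of at most $\beta$ bits, this takes time roughly $2^{O(\beta\mu)}$. The original proof builds a combined dynamic program, introduces a refutation system, proves it sound and complete, and analyzes a search for refutations.

We prove the theorem in one page, with the same hypotheses and bounds, directly from the definitions. The tables produced by terms of height less than $h$ satisfy a recurrence in $h$, and we evaluate it until nothing changes. One count bounds both the number of rounds and the height of a counter-example.
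\end{abstract}

\section{Introduction}
\subsection{Motivation}

An open conjecture in graph theory can often be approached through graphs of small treewidth or cliquewidth. There are infinitely many such graphs even for a fixed width, so they cannot be checked one at a time. This leads to the following question, studied by de Oliveira Oliveira and Urmian \cite{source} as a form of automated theorem proving (ATP).

\begin{problem}[Width-Based ATP]\label{problem:ATP}
For a graph property $\PP$ and a number $k$, decide whether $\PP$ contains all graphs of width at most $k$.
\end{problem}

Their main theorem \cite[Theorem 23]{source} solves Problem \ref{problem:ATP} when $\PP$ is a combination of properties and invariants computed by suitable dynamic programs, called \emph{DP-cores}. It covers any width measure whose decompositions form regular tree languages. For treewidth, it yields double-exponential tests for conjectures of Hadwiger, Tutte and Barnette. Our goal is a simpler proof of this theorem.

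\subsection{Our Results}

We prove the theorem for arbitrary decomposition classes and arbitrary polynomial combinators, including those that compare invariants (Theorem \ref{theorem:Main}). We also recover the accompanying bound on counter-examples (Corollary \ref{corollary:Height}). The proofs use the definitions of \cite{source} and no earlier result. They are simpler than the original in three ways.

\begin{enumerate}
\item \emph{There is no refutation system.} In \cite{source}, the objects to be computed are defined by derivation rules (Definition 16). One must then turn terms into derivations, turn derivations back into terms (Theorem 17), and design a search that finds everything derivable (Theorem 18 and Appendix F). We define the objects as the values of actual terms of bounded height. A single equality, Equation \eqref{equation:Recurrence}, is both the algorithm and the reason for its correctness.

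\item \emph{There is no combined DP-core.} As in \cite{source}, the given cores run side by side. But we do not turn the result into a new core (Theorem 22 there). So we need not show that coherency, finiteness and polynomial-time computability are preserved under combination.

\item \emph{One count gives both bounds.} The index of our recurrence is the height of a term. The number of rounds therefore bounds the height of a counter-example, with no passage through the length of a refutation (Corollaries 19 and 20 there). The cost of a round is bounded in terms of the same count, so the finer analysis of model checking (Theorem 14 and Appendix E) is not needed.
\end{enumerate}

The argument also treats nondeterministic automata and general alphabets at no extra cost. The statement in \cite{source} allows both, but its proof is written for deterministic automata and spells out the combined core only for treewidth.

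\subsection{Related Work}

The framework and the theorem are due to \cite{source}, as are the use of tuples of tables and the idea of counting tables by bitlength and multiplicity. Later work reduces the search space for treewidth and pathwidth by canonization and pruning \cite{canon}, and implements the search \cite{treewidzard}. We know of no other published proof of the general theorem.

The technique we use is classical. Iterating an increasing sequence of sets until it stabilizes is the textbook emptiness test for tree automata \cite{tata}. Carrying the equations of a tree language through a homomorphism goes back to Mezei and Wright \cite{mezei}; see also \cite{courcelleEngelfriet}. Habel, Kreowski and Vogler \cite{habel} decide whether all graphs generated by a hyperedge replacement grammar have a property compatible with its derivations, and Lengauer and Wanke \cite{lengauer} study the complexity of such questions. Inclusion tests that avoid explicit determinization appear in \cite{antichains}. Our contribution is the observation that one such iteration, applied directly to the tables of the given cores, proves the whole theorem.

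One could also derive the theorem from standard facts on tree automata: convert each core to an automaton, form the product, complement it, intersect it with the language of decompositions, and test emptiness. Written out, this is longer. A core comes with no list of its tables and no algorithm for bounding their size, so the conversion needs a reachability argument of its own, and the emptiness test is a second one. We use one such argument. Some emptiness argument is unavoidable, because for the combinator that always returns $0$ the theorem decides whether a tree automaton accepts any term.

\section{Preliminaries}

A \emph{graph property} is a set of finite graphs closed under isomorphism. A \emph{ranked alphabet} $\Sigma$ is a finite set of symbols, each with an arity. A \emph{term} over $\Sigma$ is an expression $a(\tau_1,\dots,\tau_s)$, where $a\in\Sigma$ has arity $s\geq 0$ and $\tau_1,\dots,\tau_s$ are terms. Its \emph{height} is $0$ if $s=0$, and otherwise is one more than the largest height of a $\tau_j$.

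A \emph{tree automaton} $(\Sigma,Q,F,\Delta)$ has a finite set $Q$ of states, a set $F\subseteq Q$ of final states, and a set $\Delta$ of transitions $a(q_1,\dots,q_s)\to q$. The term $a(\tau_1,\dots,\tau_s)$ \emph{reaches} $q$ if there is such a transition for which each $\tau_j$ reaches $q_j$. A term may reach several states, or none. The \emph{language} of the automaton consists of the terms that reach a final state.

\section{Treelike Decompositions and Dynamic Programming Cores}
\label{section:Definitions}

This section recalls the notions from \cite{source} that occur in the statement of the theorem.

\begin{definition}[Decomposition Class]
A \emph{treelike decomposition class} $\dclass$ of arity $r$ specifies, for each $k\in\N$, a ranked alphabet $\Sigma_k$ with arities at most $r$, a regular tree language $\Lang_k$ over $\Sigma_k$, and a graph $\gr(\tau)$ for each $\tau\in\Lang_k$. We require that $\Sigma_k\subseteq\Sigma_{k+1}$, that $\Lang_k\subseteq\Lang_{k+1}$, and that $\gr(\tau)$ does not depend on $k$.
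\end{definition}

The graphs of \emph{width at most $k$} are those isomorphic to $\gr(\tau)$ for some $\tau\in\Lang_k$. They form the set $\GG[\dclass_k]$, and we put $\GG[\dclass]=\bigcup_k\GG[\dclass_k]$. An \emph{automation of complexity $f$} is a sequence of tree automata $\aut_k$ such that $\aut_k$ has language $\Lang_k$, has at most $f(k)$ states, and can be constructed from $k$ in time $k^{O(1)}f(k)^{O(r)}$.

\begin{definition}[DP-Core]\label{definition:Core}
A \emph{treelike DP-core} $\core$ specifies, for each $k\in\N$, a ranked alphabet and a decidable set $\WW\subseteq\{0,1\}^*$ of \emph{witnesses}. We call finite subsets of $\WW$ \emph{tables}. For each $k$, the core also specifies
\begin{enumerate}
\item a table $\hat a$ for each symbol $a$ of arity $0$;
\item a function $\hat a$ from $\WW^s$ to tables for each symbol $a$ of arity $s\geq1$;
\item a function $\Final:\WW\to\{0,1\}$, a function $\Clean$ from tables to tables, and a function $\Inv$ from tables to $\{0,1\}^*$.
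\end{enumerate}
Its \emph{dynamization} $\Gamma[\core,k]$ assigns a table to each term. For $a$ of arity $0$ it is $\Gamma[\core,k](a)=\hat a$, and otherwise
\[
\Gamma[\core,k]\big(a(\tau_1,\dots,\tau_s)\big)=
\Clean\Big(\bigcup\big\{\hat a(w_1,\dots,w_s)\;:\;w_j\in\Gamma[\core,k](\tau_j)\text{ for all }j\big\}\Big).
\]
\end{definition}

For a table $S$, let $\Acc(S)=1$ if $\Final(w)=1$ for some $w\in S$, and $\Acc(S)=0$ otherwise. We leave the dependence of these functions on $k$ implicit.

\subsection{Coherency}

\begin{definition}[Coherency]
A DP-core $\core$ over the alphabets $\Sigma_k$ is \emph{$\dclass$-coherent} if, as $k$ ranges over $\N$ and $\tau$ over $\Lang_k$, the values $\Acc(\Gamma[\core,k](\tau))$ and $\Inv(\Gamma[\core,k](\tau))$ depend only on the isomorphism type of $\gr(\tau)$. For $G$ isomorphic to $\gr(\tau)$, we denote them by $\PP_\core(G)$ and $\II_\core(G)$.
\end{definition}

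\subsection{Complexity Measures}

A table is \emph{useful} for $\core$ and $k$ if it equals $\Gamma[\core,k](\tau)$ for some term $\tau$. The core is \emph{finite} if, for each $k$, the witnesses in useful tables have bounded length. The largest such length is the \emph{bitlength} $\beta_\core(k)$, and the largest number of witnesses in a useful table is the \emph{multiplicity} $\mu_\core(k)$.

The core is \emph{internally polynomial} if an algorithm, given $k$, evaluates the functions $\hat a$, $\Final$, $\Clean$ and $\Inv$ in time polynomial in $k$ and the input length, and lists the table of each symbol of arity $0$ in time polynomial in $k$, $\beta_\core(k)$ and $\mu_\core(k)$. The definition in \cite{source} has further requirements, which we do not need.

\subsection{Combinators and Combinations}

An \emph{$\ell$-combinator} is a function $\comb:\{0,1\}^\ell\times(\{0,1\}^*)^\ell\to\{0,1\}$. It is \emph{polynomial} if it is computable in polynomial time. Together with $\dclass$-coherent cores $\core_1,\dots,\core_\ell$, it defines the graph property
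\begin{equation}\label{equation:Property}
\PP=\big\{G\in\GG[\dclass]\;:\;
\comb\big(\PP_{\core_1}(G),\dots,\PP_{\core_\ell}(G),\II_{\core_1}(G),\dots,\II_{\core_\ell}(G)\big)=1\big\}.
\end{equation}
Boolean combinations arise when $\comb$ ignores its last $\ell$ arguments.

\section{Inclusion Test for Combinations}

As in \cite[Appendix F]{source}, we assume $f(k)\geq k$. The parameters in our bounds are taken to be at least $1$.

\begin{theorem}[{\cite[Theorem 23]{source}}]\label{theorem:Main}
Consider a treelike decomposition class $\dclass$ of arity $r$ with an automation of complexity $f$. Let $\PP$ be defined by \eqref{equation:Property} from a polynomial $\ell$-combinator $\comb$ and finite, internally polynomial, $\dclass$-coherent DP-cores $\core_1,\dots,\core_\ell$. Given $k$, one can decide whether $\GG[\dclass_k]\subseteq\PP$ in time
\[
f(k)^{O(r)}\cdot 2^{O(\ell r\beta\mu)}\;\leq\; f(k)^{O(r)}\cdot 2^{\ell r\,2^{O(\beta)}},
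\]
where $\beta=\max_i\beta_{\core_i}(k)$ and $\mu=\max_i\mu_{\core_i}(k)$.
\end{theorem}

\begin{proof}
Construct $\aut_k=(\Sigma_k,Q,F,\Delta)$. The \emph{profile} of a term $\tau$ over $\Sigma_k$ is the tuple of its tables,
$\Gamma(\tau)=(\Gamma[\core_1,k](\tau),\dots,\Gamma[\core_\ell,k](\tau))$.
Definition \ref{definition:Core}, read in each coordinate, gives for every symbol $a$ an operation $\bar a$ such that
\[
\Gamma\big(a(\tau_1,\dots,\tau_s)\big)=\bar a\big(\Gamma(\tau_1),\dots,\Gamma(\tau_s)\big).
\]
Call a profile \emph{bad} if $\comb$ returns $0$ on the $\Acc$-values and $\Inv$-values of its $\ell$ tables. By coherency, a term $\tau\in\Lang_k$ has a bad profile exactly when $\gr(\tau)\notin\PP$. So the inclusion fails if and only if some term that reaches a final state has a bad profile.

\medskip\noindent\emph{The recurrence.} For $h\in\N$ and $q\in Q$, let
\[
X_h(q)=\{\Gamma(\tau)\;:\;\tau\text{ reaches }q\text{ and has height less than }h\},
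\]
and write $X_h=(X_h(q))_{q\in Q}$. Each $X_0(q)$ is empty. The terms of height less than $h+1$ that reach $q$ are exactly the terms $a(\tau_1,\dots,\tau_s)$ for which there is a transition $a(q_1,\dots,q_s)\to q$ such that each $\tau_j$ reaches $q_j$ and has height less than $h$. Taking profiles gives
\begin{equation}\label{equation:Recurrence}
X_{h+1}(q)=\big\{\bar a(x_1,\dots,x_s)\;:\;(a(q_1,\dots,q_s)\to q)\in\Delta,\ x_j\in X_h(q_j)\text{ for all }j\big\}.
\end{equation}
The algorithm evaluates \eqref{equation:Recurrence} up to the first $m$ with $X_{m+1}=X_m$. Since each round applies the same function to the previous one, the sequence is constant from $m$ on. Thus $X_m(q)$ is the set of profiles of all terms that reach $q$. The algorithm answers yes if and only if no set $X_m(q)$ with $q\in F$ contains a bad profile.

\medskip\noindent\emph{The number of rounds.} A useful table can be written as a list of $\mu$ entries, each either blank or one of the $2^{\beta+1}-1$ strings of length at most $\beta$. Hence there are at most $2^{\ell(\beta+1)\mu}$ profiles, and for every $h$,
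\[
\sum_{q\in Q}|X_h(q)|\;\leq\; N:=f(k)\cdot2^{\ell(\beta+1)\mu}.
\]
By definition $X_h(q)\subseteq X_{h+1}(q)$, so this sum increases whenever $X_{h+1}\neq X_h$. Therefore $m$ exists and $m\leq N$.

\medskip\noindent\emph{The running time.} Each of $2,k,f(k),\ell,\beta,\mu$ is at most $N$. So $\aut_k$ is constructed in time $N^{O(r)}$, which also bounds its size. A round evaluates at most $|\Delta|N^r$ expressions $\bar a(x_1,\dots,x_s)$, in which every $x_j$ consists of useful tables. For $s=0$, an evaluation lists $\ell$ tables in time $N^{O(1)}$. For $s\geq1$, it makes at most $\ell\mu^r$ calls to functions $\hat a$, each on at most $r$ witnesses of length at most $\beta$. These calls take time $N^{O(r)}$ in total. This also bounds the length of their output, so the $\ell$ calls to $\Clean$ take time $N^{O(r)}$ too. With tables stored as sorted lists, the same bound covers removing duplicates, comparing $X_{h+1}$ with $X_h$, and testing at most $N$ profiles for badness. The total is $N^{O(r)}=f(k)^{O(r)}2^{O(\ell r\beta\mu)}$. The second bound follows from $\mu<2^{\beta+1}$.
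\end{proof}

The algorithm is uniform. It calls the automation, the cores and the combinator as subroutines, and it is not given $\beta$, $\mu$ or $N$. The hidden constants depend only on the time bounds of these subroutines.

In \cite{source}, the property $\PP$ is written $\GG[\core,\dclass]$. This denotes the graphs that have a decomposition accepted by a combined core $\core$, whose witnesses are tuples of tables. That core acts by the operations $\bar a$, and a profile is final when it is not bad.\footnote{As printed, the combined core applies the cleaning functions twice at each inner node. We read it as applying them once. The readings agree for idempotent cleaning functions, and ours gives in general the property that item 1 of \cite[Theorem 22]{source} specifies.} Its table at $\tau$ is therefore $\{\Gamma(\tau)\}$, and it accepts $\tau\in\Lang_k$ exactly when $\gr(\tau)\in\PP$. Hence $\GG[\core,\dclass]=\PP$, and the two statements of the theorem agree.

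\subsection{On the Height of Counter-Examples}

A \emph{counter-example} is a term $\tau\in\Lang_k$ with $\gr(\tau)\notin\PP$. Let $\delta\leq2^{\ell(\beta+1)\mu}$ be the number of profiles. The next statement recovers the bound of \cite[Corollary 20]{source}.

\begin{corollary}\label{corollary:Height}
If the inclusion in Theorem \ref{theorem:Main} fails, then there is a counter-example of height at most $f(k)\delta-1$. One of minimum height can be constructed within the time bound of the theorem, as a directed acyclic graph with at most $f(k)\delta$ nodes in which subterms are shared.
\end{corollary}

\begin{proof}
Let $h$ be least such that some $X_h(q)$ with $q\in F$ contains a bad profile $x$. By the definition of $X_h$, the minimum height of a counter-example is $h-1$. Moreover, $h\leq m\leq\sum_{p\in Q}|X_m(p)|\leq f(k)\delta$.

For the construction, store a term with each profile when it first enters the set of a state. If it enters as $\bar a(x_1,\dots,x_s)$ in \eqref{equation:Recurrence}, store one node labeled $a$ with pointers to the terms stored for $x_1,\dots,x_s$ at $q_1,\dots,q_s$. By induction on $t$, the term stored for an element of $X_t(p)$ has that profile, reaches $p$, and has height less than $t$. Return the term stored for $x$ at $q$.
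\end{proof}

The height bound uses only finiteness and coherency. Written out as a tree, the counter-example has at most $f(k)\delta$ nodes if $r=1$, and at most $r^{f(k)\delta}$ nodes if $r>1$.

\section{Applications of Theorem \ref{theorem:Main}}

The applications in \cite[Section 6]{source} insert particular cores into the theorem, so they carry over unchanged. For example, treewidth is described there by a decomposition class with $r=2$ and $f(k)=2^{O(k)}$. Theorem 24 of \cite{source} provides cores for this class of bitlength $O(k\log c)$ for $c$-colorability, and of bitlength $O(k\log k+c^2)$ for containing a $K_{c+1}$-minor. With disjunction as the combinator, Theorem \ref{theorem:Main} tests Hadwiger's conjecture for $c$ colors on graphs of treewidth at most $k$ in time $2^{2^{O(k\log k+c^2)}}$. We do not reconstruct these cores, and they play no part in the proofs above.

\section{Conclusion and Future Directions}

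Testing a conjecture on all graphs of width at most $k$ is itself a dynamic program, indexed by a height and a state of the automaton. Equation \eqref{equation:Recurrence} is its recurrence, and counting profiles bounds its length.

The count can be sharpened without changing the algorithm, since only the profiles of terms that reach a state are ever computed. Better bounds for a specific conjecture would follow from showing that few such profiles exist. It would be interesting to know how many there are for colorability combined with minor containment.

\end{document}
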